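\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand\refname{Bibliography}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\en}{\mathsf e}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Closed-Loop Equilibria for $N$-Player Differential Games with Quadratic Interaction through Controls: Blow-up, Existence and Large $N$ Limit}
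\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic differential games in which each running cost may grow quadratically in the controls of all players. We show that the Nash system, although uniformly parabolic, can blow up in finite time from smooth data, leaving the game with no closed-loop equilibrium. This happens in a convex, displacement monotone two-player game with a unique distributed equilibrium, and for one fixed alignment cost with any even number of players. We then prove that a large population removes the singularity. For mean field costs on the torus which are strongly monotone in the controls, the Nash system has a global classical solution once $N$ exceeds a threshold determined by the data. This requires no monotonicity in the states, no smallness and no master equation. We also obtain existence for every $N$ under two one-sided bounds on the costs, and a rate of convergence to the Mean Field Game of Controls (MFGC) under Lasry--Lions monotonicity.
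\end{abstract}

\section{Introduction}

\subsection*{The $N$-player games.}
Let $d\ge1$, $N\ge2$ and $T,\beta>0$. The players move on $\Td=\R^d/2\pi\mathbb Z^d$, except in Subsection \ref{sub:convex}, where they move on $\R$. The joint state space is denoted by $\X$. We write $D_i$ for the gradient in $x^i$, while $D$ and $\Delta$ act on all of $x=(x^1,\dots,x^N)$. Player $i$ observes the joint state and chooses a feedback $\alpha^i:[0,T]\times\X\to\R^d$. The dynamics and the costs are
\[
dX^i_t=\alpha^i(t,X_t)\,dt+\sqrt{2\beta}\,dB^i_t,\qquad
J^i(\alpha)=\E\Big[\int_0^TL^i(X_t,\alpha(t,X_t))\,dt+g^i(X_T)\Big],
\]
where $X_0$ is square integrable, the $B^i$ are Brownian motions, and $X_0,B^1,\dots,B^N$ are independent.

\begin{definition}\label{def:eq}
As in \cite{JM1}, a feedback is \emph{admissible} if it is Borel measurable with at most linear growth in $x$. On the torus this means that it is bounded. An admissible profile $\alpha$ is a \emph{closed-loop equilibrium} if $J^i(\alpha)\le J^i(\gamma;\alpha^{-i})$ for every $i$ and every admissible $\gamma$.
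\end{definition}

These equilibria are described by the \emph{Nash system}
\begin{equation}\label{Nash}
\begin{cases}
-\p_tu^i-\beta\Delta u^i-\alpha\cdot Du^i=L^i(x,\alpha),&\text{in }(0,T)\times\X,\\
D_{a^i}L^i(x,\alpha)+D_iu^i=0,&\text{in }(0,T)\times\X,\\
u^i(T,\cdot)=g^i,&\text{in }\X.
\end{cases}
\end{equation}
The second line is the consistency relation, which determines $\alpha$ from the gradients.

\subsection*{The MFGCs.}
Let $m^N_z$ be the empirical measure of $z^1,\dots,z^N$, and $m^{N,-i}_z$ that of $(z^j)_{j\ne i}$. Running costs of mean field type have the form
\begin{equation}\label{MFcost}
L^i(x,a)=L(x^i,a^i,m^{N,-i}_{x,a}),\qquad L:\Td\times\R^d\times\mathscr P_2(\Td\times\R^d)\to\R .
\end{equation}
Set $H(y,p,\mu)=\max_a\{-p\cdot a-L(y,a,\mu)\}$. If also $g^i(x)=g(x^i,m^{N,-i}_x)$, the expected limit is
\begin{equation}\label{MFG}
\begin{cases}
-\p_t\hat v-\beta\Delta\hat v+H(y,D\hat v,\hat\mu_t)=0,&\hat v(T,\cdot)=g(\cdot,\hat m_T),\\
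\p_t\hat m_t-\beta\Delta\hat m_t+\nabla\cdot(\hat m_t\hat\alpha_t)=0,&\hat m_0=m_0,\\
\hat\mu_t=(\mathrm{Id},\hat\alpha_t)_\sharp\hat m_t,&\hat\alpha_t=-D_pH(\cdot,D\hat v(t,\cdot),\hat\mu_t).
\end{cases}
\end{equation}
Three basic running costs are
\begin{equation}\label{models}
\tfrac12|a|^2+\kappa\,a\cdot\!\int a'\,d\mu,\qquad
\tfrac12\Big|a+\kappa\!\int a'\,d\mu\Big|^2+\tfrac\gamma2|a|^2,\qquad
\tfrac12|a|^2+\tfrac\nu2\!\int|a-a'|^2d\mu .
\end{equation}
The first is of Cournot type, the second is the model cost of Lam and M\'esz\'aros \cite[Section 8]{LM}, and the third is the \emph{alignment cost}. In each of them the interaction is quadratic, so that $D_\mu L$ is unbounded.

\subsection*{Summary of the main results.}
The statements in this subsection are informal. Throughout, the running costs are strongly monotone in the controls (Assumption \ref{A1}). The consistency relation is then uniquely solvable, so it is not the source of the following failure.

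\begin{theorem}[see Theorems \ref{thm:align} and \ref{thm:convex}]\label{intro:blow}
Let $T,\beta>0$ be arbitrary.
\begin{enumerate}
\item There is a symmetric two-player game on $\R$, with smooth, convex, Lipschitz and displacement monotone terminal costs, which has no closed-loop equilibrium for any initial condition. It satisfies all the hypotheses under which \cite{LM} obtains a unique distributed equilibrium.
\item For the alignment cost with $\nu\ge1$ and every even $N$, there are smooth terminal costs on the torus for which \eqref{Nash} blows up and no closed-loop equilibrium exists.
\end{enumerate}
\end{theorem}

Our main existence result says that, for fixed mean field data, this can happen for only finitely many $N$.

\begin{theorem}[see Theorem \ref{thm:large}]\label{intro:large}
For regular mean field data on the torus with at most quadratic growth in the controls, there is $N_0$ such that \eqref{Nash} has a unique classical solution on $[0,T]$ for all $N\ge N_0$. The game then has a unique closed-loop equilibrium.
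\end{theorem}

\begin{theorem}[see Theorem \ref{thm:all}]\label{intro:all}
The same conclusion holds for every $N$, with no symmetry, if each $\min_{a^i}L^i$ is bounded above and $\sum_iL^i$ is bounded below.
\end{theorem}

\begin{theorem}[see Theorem \ref{thm:conv}]
If the data in Theorem \ref{intro:large} are Lasry--Lions monotone, the closed-loop equilibria converge at an algebraic rate to any classical solution of \eqref{MFG}.
\end{theorem}

\subsection*{Related literature.}
\textit{Games with interaction through controls.} Lam and M\'esz\'aros \cite{LM} prove existence and uniqueness of distributed equilibria for arbitrary $N$ under contractivity and displacement semimonotonicity. They point out that the closed-loop convergence theorem of Jackson and M\'esz\'aros \cite{JM1} takes the solvability of \eqref{Nash} as a hypothesis. Solutions are constructed in \cite[Appendix A]{JM2}, within a framework which assumes monotonicity in states and controls and a bounded $D_\mu L$. The last condition excludes the costs \eqref{models}. Theorem \ref{intro:large} dispenses with it and with monotonicity in the states. Theorem \ref{intro:blow} shows that the wellposedness theory of \cite{LM} has no closed-loop analogue. We refer to \cite{LLLM} for the mean field consistency relation, to \cite{Kob} for \eqref{MFG}, and to \cite{Dj,PT} for closed-loop limits under separability, smallness or dissipativity conditions.

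\medskip
\textit{Quadratic parabolic systems.} Without interaction through controls, the solvability of \eqref{Nash} is classical and is the starting point of \cite{CDLL}. The general theory goes back to Bensoussan and Frehse \cite{BF1,BF2} and was extended by Xing and \v Zitkovi\'c \cite{XZ}. It needs a triangular structure in the quadratic terms, which is available for certain games with a common state. No condition on the nonlinearity alone can give Theorem \ref{intro:large}, because the same nonlinearity blows up for other terminal data. The closest antecedent of Theorem \ref{intro:all} is the work of Beck, Bul\'\i\v cek and Frehse \cite{BBF}, who treat elliptic systems by rescaling, under a coercivity condition on the sum of the Hamiltonians.

\medskip
\textit{Counterexamples.} Riccati equations of linear quadratic games can explode \cite{Eng}, but there the state costs grow quadratically. Frei and dos Reis \cite{FdR} give a market without equilibrium, built on a path-dependent terminal condition. Singularities from smooth data are known for the harmonic map flow \cite{CDY} and, by Pol\'a\v cik and \v Sver\'ak \cite{PS}, for the complex viscous Burgers equation. Our two-player example uses the mechanism of \cite{PS}. We know of no earlier example of blow-up for a uniformly parabolic Nash system with smooth bounded or Lipschitz terminal costs.

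\subsection*{The approach.}
We first show that if a solution with bounded values and bounded expected energy becomes singular, then its rescalings have a nonzero limit which tends to zero along equilibrium paths. This rests on the triviality of the Brownian tail $\sigma$-field. It uses no Harnack inequality, whose constants would deteriorate with $N$. Theorem \ref{intro:all} follows quickly.

For Theorem \ref{intro:large} even a bound on $u^i$ is missing, since a player cannot shield herself from the cost caused by the others. We introduce an \emph{outsider}, who faces the same costs as the players but is ignored by them. Her value function is bounded, so it can be sensitive to only a few players. Most players therefore act almost as she would. This bounds the mean energy and closes a continuity argument. A second use of the same idea excludes the rescaled limit. That a typical player has little influence is also the basis of Lacker's work \cite{Lac}, and our comparison is modelled on the one made with the master equation in \cite{CDLL}.

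In the counterexamples the players form two teams. The sum and the difference of the two values become the log-modulus and the argument of a complex function solving a drift-diffusion equation. We then force this function to vanish.

Our existence results concern the torus and $\beta>0$ without common noise, so they do not contain those of \cite{JM2}. We make no claim that $N_0$ or the rates are optimal.

\medskip
\textit{Organisation of the paper.} Section \ref{sec:pde} relates equilibria to \eqref{Nash} and constructs the rescaled limit. Sections \ref{sec:all} and \ref{sec:large} contain the existence theorems, Section \ref{sec:conv} the convergence theorem and Section \ref{sec:blow} the counterexamples. Two routine lemmas are proved in the appendices.

\section{Closed-Loop Equilibria and the Nash System}\label{sec:pde}

\subsection{Verification Theorem}

\begin{assumption}\label{A1}
There is $K\ge1$ such that the following hold.
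\begin{enumerate}
\item $g^i\in C^3(\X)$, the functions $L^i$ and $D_{a^i}L^i$ are locally Lipschitz, and $|L^i(x,a)|\le K(1+|a|^2)$.
\item For all $x\in\X$ and $a,b\in(\R^d)^N$,
\[\sum_i\big(D_{a^i}L^i(x,a)-D_{a^i}L^i(x,b)\big)\cdot(a^i-b^i)\ge K^{-1}|a-b|^2 .\]
\end{enumerate}
\end{assumption}

Condition 2 is the case $x=\bar x$ of the inequality for the running costs in \cite[Assumption 5.1]{LM}. For mean field costs it also follows from the contractivity condition in \cite[Assumption 6.1]{LM}.

A continuous strongly monotone map of $\R^{Nd}$ is a bijection with Lipschitz inverse. Hence the equations $D_{a^i}L^i(x,a)+p^i=0$ have a unique solution $a(x,p)$. It is locally Lipschitz, and
\begin{equation}\label{static}
|a(x,p)|^2\le K^2\sum_i|p^i+D_{a^i}L^i(x,0)|^2 .
\end{equation}
Thus \eqref{Nash} is an autonomous semilinear system whose nonlinearity is locally Lipschitz in $(x,Du)$. By Duhamel's formula and Schauder estimates \cite{LSU}, it has a unique maximal classical solution $(u,\alpha)$ on an interval $(t_*,T]$, where $t_*\ge-\infty$. If $t_*$ is finite, then $\norm{Du(t)}_\infty\to\infty$ as $t\downarrow t_*$.

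We will use It\^o's formula in Krylov's form \cite[Section 2.10]{Kry}. It applies to diffusions with constant nondegenerate noise and locally bounded drift, and to functions in the parabolic Sobolev space $W^{1,2}_{q,\rm loc}$ with $q$ large.

\begin{theorem}\label{thm:ver}
Under Assumption \ref{A1}, and for any $X_0$, a closed-loop equilibrium exists if and only if $t_*<0$. It then coincides almost everywhere with the feedback in \eqref{Nash}.
\end{theorem}

\begin{proof}
Let $\alpha$ be any admissible profile and $u^i(t,x)$ the cost of player $i$ when it is played from $(t,x)$. By linear theory, $u^i\in W^{1,2}_{q,\rm loc}$ for all $q<\infty$, and $u^i$ solves the first line of \eqref{Nash}. Put $\Lambda^i(b)=b\cdot D_iu^i+L^i(x,b,\alpha^{-i})$. It\^o's formula along the state process of $(\gamma;\alpha^{-i})$ gives
\[
J^i(\gamma;\alpha^{-i})-J^i(\alpha)=\E\int_0^T\big(\Lambda^i(\gamma)-\Lambda^i(\alpha^i)\big)(t,X_t)\,dt .
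\]
The function $\Lambda^i$ is strictly convex. If the consistency relation holds, $\alpha^i$ minimises it, and $\alpha$ is an equilibrium.

Conversely, let $\alpha$ be an equilibrium. Take $\gamma$ equal to the minimiser of $\Lambda^i$ on a ball and to $\alpha^i$ elsewhere. For $t>0$ the law of $X_t$ is equivalent to Lebesgue measure, so the consistency relation holds almost everywhere. Since $Du$ is H\"older continuous, Schauder estimates make $u$ a classical solution on $[0,T]$.
\end{proof}

\subsection{An Energy Estimate}
From now on $(u,\alpha)$ is the maximal solution, and
\[
I=(t_*,T]\cap[0,T],\qquad p^i=D_iu^i,\qquad \A=\p_t+\beta\Delta+\alpha\cdot D .
\]
We write $\E^{s,x}$ for the expectation when $X$ has drift $\alpha$ and starts at $(s,x)$. For a function $F$ on $I\times\X$ set
\[
\G F(s,x)=\E^{s,x}\int_s^TF(r,X_r)\,dr,\qquad [F]_t=\sup_{[t,T]\times\X}\G|F|,\qquad [F]=\sup_{t\in I}\,[F]_t .
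\]
If $F$ is locally H\"older continuous, then $\G F$ is a classical solution of $-\A\G F=F$.

\begin{lemma}\label{lem:energy}
Suppose that $|w|\le M$ and $|\A w|\le C_0|Dw|^2+F$ on $[s,r]\times\X$, where $F\ge0$. Then, with $C=C(M,C_0,\beta)$,
\[
\E^{s,x}\int_s^r|Dw|^2\le C\,\E^{s,x}\Big[|w(r,X_r)|+\int_s^rF\Big].
\]
The same holds on $\R^{Nd}$ for any bounded measurable drift, if $w\in W^{1,2}_{q,\rm loc}$ for all $q$ and $Dw$ is bounded.
\end{lemma}

\begin{proof}
Let $\beta\lambda=C_0+1$ and $\phi=\cosh(\lambda w)-1$. Then $0\le\phi\le\lambda\sinh(\lambda M)|w|$ and $\A\phi\ge\lambda|Dw|^2-\lambda\sinh(\lambda M)F$. Apply It\^o's formula.
\end{proof}

\subsection{The Rescaled Limit at a Singularity}
In this subsection we suppose that
\begin{equation}\label{sing}
t_*\ge0,\qquad \sup_{I\times\X}|u|<\infty,\qquad \big[|Du|^2\big]<\infty ,
\end{equation}
and constants may depend on $N$. Call $w\in C^{1,2}(I\times\X)$ \emph{tame} if it is bounded and $|\A w|\le C(1+|Du|^2)$ for some $C$. Each $u^i$ is tame.

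For large $n$, let $t_n$ be the largest time at which $\norm{Du(t_n)}_\infty=n$, and choose $x_n$ with $|Du(t_n,x_n)|=n$. For any function $w$ write
\[
w_n(s,z)=w(t_n+s/n^2,\;x_n+z/n).
\]
The domains of these functions exhaust $[0,\infty)\times\R^{Nd}$.

\begin{proposition}\label{prop:limit}
Assume \eqref{sing}, and fix finitely many tame functions, including the $u^i$. There are a subsequence, a bounded measurable drift $b$ on $[0,\infty)\times\R^{Nd}$ and, for each of these functions $w$, a constant $c_w$ and a function $\bar w$, with the following properties. We write $\bar\A=\p_s+\beta\Delta+b\cdot D$, and $Z$, $\bar\E^{s,z}$ for the corresponding diffusion and expectation.
\begin{enumerate}
\item $w_n-c_w\to\bar w$ and $Dw_n\to D\bar w$ locally uniformly, and $n^{-2}(\A w)_n\to\bar\A\bar w$ weakly-$*$. Moreover $\bar w\in W^{1,2}_{q,\rm loc}$ for all $q<\infty$, $D\bar w$ is bounded, and $\norm{\bar w}_\infty\le2\norm w_\infty$.
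\item $|D\bar u(0,0)|=1$, and $\bar\E^{s,z}\int_s^\infty|D\bar u|^2\le[|Du|^2]$ for all $(s,z)$.
\item $\bar w(r,Z_r)\to0$ almost surely as $r\to\infty$, from every starting point.
\end{enumerate}
\end{proposition}

\begin{proof}
Add the tame function $\G|Du|^2$ to the list. We have $|Du_n|\le1$. By \eqref{static}, $b_n=\alpha_n/n$ satisfies $|b_n|\le C(n^{-1}+|Du_n|)$. Also
\[
(\p_s+\beta\Delta+b_n\cdot D)w_n=n^{-2}(\A w)_n,\qquad |n^{-2}(\A w)_n|\le C(n^{-2}+|Du_n|^2).
\]
This is a backward equation, so interior $W^{1,2}_q$ estimates hold up to $s=0$, uniformly on unit cylinders. Along a subsequence, $b_n\to b$ weakly-$*$, and $w_n$ converges to some $\tilde w$ weakly in $W^{1,2}_{q,\rm loc}$ and locally uniformly together with its gradient. The equations pass to the limit, and
\[
|b|\le C|D\tilde u|,\qquad|\bar\A\tilde w|\le C|D\tilde u|^2 .
\]
For $w=\G|Du|^2$ we obtain $-\bar\A\tilde w=|D\tilde u|^2$ and $0\le\tilde w\le[|Du|^2]$. It\^o's formula gives the bound in 2.

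It follows that each $\tilde w(r,Z_r)$ is a bounded process whose drift has integrable total variation on $[s,\infty)$. It therefore converges almost surely. We claim that the limit is a constant which does not depend on the starting point.

Let $\mathbb W^{s,z}$ be the law of the diffusion without drift, and let $\xi=\limsup_{r\to\infty}\tilde w(r,Z_r)$. By the Markov property, $h(s,z)=\int\xi\,d\mathbb W^{s,z}$ satisfies $h(s,\cdot)=e^{\beta r\Delta}h(s+r,\cdot)$ for all $r>0$. Hence $|Dh|\le Cr^{-1/2}$ for all $r$, and $h$ is a constant $c_w$. Under $\mathbb W^{s,z}$, the conditional expectation of $\xi$ given the path up to any finite time is then $c_w$. So $\xi=c_w$ holds $\mathbb W^{s,z}$-almost surely.

On $[s,r]$, the relative entropy of the law of $Z$ with respect to $\mathbb W^{s,z}$ is $(4\beta)^{-1}\bar\E^{s,z}\int_s^r|b|^2$, which is bounded in $r$. The densities are thus uniformly integrable, and the law of $Z$ on $[s,\infty)$ is absolutely continuous with respect to $\mathbb W^{s,z}$. This proves the claim, and we set $\bar w=\tilde w-c_w$.
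\end{proof}

\section{Existence for Every Number of Players}\label{sec:all}

\begin{assumption}\label{A2}
For all $i$, $x$ and $a$, we have $\min_{b\in\R^d}L^i(x,b,a^{-i})\le K$ and $\sum_jL^j(x,a)\ge-K$.
\end{assumption}

In words, each player can keep her running cost bounded above whatever the others do, and the group cannot make unbounded gains.

\begin{theorem}\label{thm:all}
Under Assumptions \ref{A1} and \ref{A2}, the system \eqref{Nash} has a unique classical solution on $[0,T]$, and the game has a unique closed-loop equilibrium.
\end{theorem}

\begin{proof}
The function $b\mapsto L^i(x,b,\alpha^{-i})$ is $K^{-1}$-convex with gradient $-p^i$ at $\alpha^i$. Its value there exceeds its minimum by at most $\frac K2|p^i|^2$. With $\Sigma=\sum_ju^j$ we therefore have
\begin{equation}\label{onesided}
-\A u^i\le K+\tfrac K2|Du^i|^2,\qquad -\A\Sigma\ge-K .
\end{equation}
By the maximum principle each $u^i$ is bounded above on $I\times\X$ and $\Sigma$ is bounded below. So $u$ is bounded. For $\lambda=K/\beta$,
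\[
\A e^{\lambda u^i}\ge\lambda Ke^{\lambda u^i}\big(\tfrac12|Du^i|^2-1\big),
\]
and hence $[|Du|^2]<\infty$.

Suppose that $t_*\ge0$ and apply Proposition \ref{prop:limit}. The constant terms in \eqref{onesided} disappear under rescaling, so $\bar\A e^{\lambda\bar u^i}\ge0$ and $\bar\A\sum_j\bar u^j\le0$. Along $Z$, the process $e^{\lambda\bar u^i}$ is a bounded submartingale with limit $1$, and $\sum_j\bar u^j$ is a bounded supermartingale with limit $0$. Thus $\bar u^i\le0$ for all $i$ and $\sum_j\bar u^j\ge0$. This forces $\bar u=0$, contrary to $|D\bar u(0,0)|=1$. Hence $t_*<0$, and Theorem \ref{thm:ver} applies.
\end{proof}

\begin{example}
The theorem covers the Cournot cost in \eqref{models} for $-\frac12\le\kappa\le\frac{N-1}2$. It also covers $L^i=\frac12|a^i-\sum_{j\ne i}w_{ij}(x)a^j|^2$ for Lipschitz weights with $\sup_x\norm{w(x)}_{\rm op}<1$, where $w_{ii}=0$. Arbitrary Lipschitz state costs may be added in both cases.
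\end{example}

\section{Existence for Large Populations}\label{sec:large}

We write $|\mu|=(\int|a|^2d\mu(y,a))^{1/2}$.

\begin{assumption}\label{A3}
The running costs have the form \eqref{MFcost}, and the following hold.
\begin{enumerate}
\item $L$ is $C^2$ in $(y,a)$, with $K^{-1}\mathrm{Id}\le D^2_{aa}L\le K\,\mathrm{Id}$ and $|D^2_{ya}L|\le K$.
\item $|L(y,a,\mu)|\le K(1+|a|^2+|\mu|^2)$, and
\[|L(y,a,\mu)-L(y',a',\mu')|\le K(1+|a|+|a'|+|\mu|+|\mu'|)\big(|y-y'|+|a-a'|+W_2(\mu,\mu')\big).\]
\item There are at most $K$ functions $G_l\in C^3(\Td\times\X)$ and labels $l(i)$ such that, for all $x\in\X$,
\[\norm{G_l(\cdot,x)}_{C^2(\Td)}\le K,\qquad|g^i(x)-G_{l(i)}(x^i,x)|\le KN^{-1/2}.\]
\end{enumerate}
\end{assumption}

\begin{example}\label{ex:mf}
Let $g^i(x)=g(x^i,m^{N,-i}_x)$, where $g$ is smooth with bounded derivatives. Condition 3 then holds with the single function $G(y,x)=g(y,m^N_x)$. The costs \eqref{models} satisfy Assumptions \ref{A1} and \ref{A3} for all large $N$, with $K$ independent of $N$, in the respective ranges
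\[\kappa>-1;\qquad\gamma\ge0,\ \kappa>-1-\gamma;\qquad\nu\ge0 .\]
One may add to them any smooth coupling $f(y,m)$ with bounded derivatives, and any term $\varphi(y)\cdot\int a'd\mu$ with $\varphi$ smooth.
\end{example}

In this section and the next, $C$ depends only on $K,d,T,\beta$ unless stated otherwise. On $I\times\X$ set
\[
\mu=m^N_{x,\alpha(t,x)},\qquad\mu^{-i}=m^{N,-i}_{x,\alpha(t,x)},\qquad\en=|\mu|^2=\frac1N\sum_i|\alpha^i|^2,\qquad P=\frac1N\sum_i|p^i|^2 .
\]
The consistency relation reads $\alpha^i=-D_pH(x^i,p^i,\mu^{-i})$. By \eqref{static} and Lemma \ref{lem:H},
\begin{gather}
\en\le C(1+P),\qquad|\alpha^i|^2+|L^i(x,\alpha)|\le C(1+|p^i|^2+\en),\label{growth}\\
0\le L^i(x,\alpha)+\alpha^i\cdot q+H(x^i,q,\mu^{-i})\le\tfrac K2|p^i-q|^2\qquad\text{for all }q\in\R^d.\label{breg}
\end{gather}
Spreading the $i$-th atom of $\mu$ equally over the other atoms shows that
\begin{equation}\label{W2}
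W_2^2(\mu,\mu^{-i})\le\frac CN(1+|\alpha^i|^2+\en).
\end{equation}
We also note that $|\mu^{-i}|^2\le2\en$.

The value $v_l(t,y,x)$ of an outsider with label $l$ and position $y\in\Td$ is defined by
\begin{equation}\label{outsider}
-\A v_l-\beta\Delta_yv_l+H(y,D_yv_l,\mu(t,x))=0,\qquad v_l(T)=G_l .
\end{equation}
Here $\A$ and $D_i$ act only on the variables $(t,x)$. Let $k(t)=\max_l\norm{D_yv_l(t)}_\infty$. By Lemma \ref{lem:H}, the increment $\omega=v_l(t,y+z,x)-v_l(t,y,x)$ satisfies
\[|\A\omega+\beta\Delta_y\omega-c\cdot D_y\omega|\le C|z|(1+k+\sqrt\en)\]
for some locally bounded vector field $c$. Comparison with a function which does not depend on $y$ gives
\begin{equation}\label{lip}
k(t)\le K+C\int_t^T(1+k(s))\,ds+C\sup_x\G\sqrt\en\,(t,x).
\end{equation}
So $D_yv_l$ stays bounded on compact subintervals of $I$. As \eqref{outsider} is linear in the remaining derivatives, it has a unique classical solution on all of $I$. We measure the distance between players and outsiders by
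\[
\D(t,x)=\frac1N\sum_i\big|p^i(t,x)-D_yv_{l(i)}(t,x^i,x)\big|^2 ,
\]
and we put $\delta_N=N^{-1/(2d+6)}$.

\begin{theorem}\label{thm:large}
There are $N_0$ and $C$, depending only on $K,d,T,\beta$, with the following property. If $N\ge N_0$ and Assumptions \ref{A1} and \ref{A3} hold, then \eqref{Nash} has a unique classical solution on $[0,T]$, and the game has a unique closed-loop equilibrium. Moreover $\max_i\norm{u^i}_\infty+[\en]\le C$ and
\begin{equation}\label{main}
[\D]+\sup_{t,x}\frac1N\sum_i\big|u^i(t,x)-v_{l(i)}(t,x^i,x)\big|\le C\delta_N .
\end{equation}
\end{theorem}

We begin with the outsiders. Their sensitivity to player $i$, and their total sensitivity, are
\[\Gamma_i=\sum_l\int_{\Td}|D_iv_l|^2dy,\qquad\Gamma=\sum_i\Gamma_i .\]

\begin{lemma}\label{lem:out}
Let $t\in I$ and $[\D]_t\le1$. Then, for $s\in[t,T]$ and $x\in\X$,
\[
\en\le C(1+\D),\qquad\norm{v_l(s,\cdot,x)}_{C^{1+1/2}(\Td)}\le C,\qquad[\en]_t+[\Gamma]_t\le C .
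\]
\end{lemma}

\begin{proof}
By \eqref{growth}, $\sqrt\en\le C(1+k+\sqrt\D)$. Since $[\sqrt\D]_t\le\sqrt T$, Gr\"onwall's inequality in \eqref{lip} gives $k\le C$ on $[t,T]$. The two bounds on $\en$ follow. The Hamiltonian term in \eqref{outsider} is now bounded by $C(1+\en)$, so $|v_l|\le K+C[1+\en]_t\le C$. Integrating by parts in $y$,
\[
\A\int v_l^2\,dy=2\beta\int\Big(\sum_i|D_iv_l|^2+|D_yv_l|^2\Big)dy+2\int v_lH\,dy\ge2\beta\sum_i\int|D_iv_l|^2dy-C(1+\en).
\]
It\^o's formula yields $[\Gamma]_t\le C$.

For the H\"older bound we use that the unbounded part of the drift of the outsider is independent of $y$. Put $\rho=-D_pH(0,0,\mu)$. As $D_pH$ is Lipschitz in $(y,p)$ and $k\le C$,
\[
H(y,D_yv_l,\mu)=-\rho\cdot D_yv_l+H(y,0,\mu)+R,\qquad|R|\le C .
\]
The function $H(\cdot,0,\mu)$ has Lipschitz constant at most $C(1+\sqrt\en)$. Let $Q_r=e^{\beta r\Delta_y}$ and $\zeta_r=\int_s^r\rho(\tau,X_\tau)d\tau$. Apply It\^o's formula with an independent Brownian motion in the variable $y$, and condition on $X$. We find
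\[
v_l(s,y,x)=\E^{s,x}\Big[\big(Q_{T-s}G_l(\cdot,X_T)\big)(y+\zeta_T)-\int_s^TQ_{r-s}\big(H(\cdot,0,\mu)+R\big)(y+\zeta_r)\,dr\Big],
\]
where $\mu$ and $R$ are evaluated at $(r,X_r)$. The $C^{1/2}$ seminorm of $D_yQ_rf$ is bounded both by $Cr^{-1/4}\mathrm{Lip}(f)$ and by $Cr^{-3/4}\norm f_\infty$. The seminorm of $D_yv_l(s,\cdot,x)$ is therefore at most
\[
C+C\,\E^{s,x}\int_s^T\Big((r-s)^{-1/4}(1+\sqrt\en)+(r-s)^{-3/4}\Big)dr\le C\big(1+[\en]_t^{1/2}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:boot}
There is $\delta_*\in(0,1]$, depending only on $K,d,T,\beta$, such that if $t\in I$ and $[\D]_t\le\delta_*$, then on $[t,T]\times\X$
\[
|u^i|+\big[|Du^i|^2\big]_t\le C,\qquad[\D]_t+\frac1N\sum_i\big|u^i(s,x)-v_{l(i)}(s,x^i,x)\big|\le C\delta_N .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: bounds for each player.} By \eqref{growth} and Lemma \ref{lem:out}, $|\A u^i|\le C_1(|Du^i|^2+1+\D)$ with $C_1=C_1(K,d,T,\beta)$. For $\lambda=C_1/\beta$ we get $\A e^{\pm\lambda u^i}\ge-\lambda C_1(1+\D)e^{\pm\lambda u^i}$, and so
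\[
e^{\lambda|u^i(s,x)|}\le e^{\lambda(2K+C_1T)}\,\E^{s,x}\exp\Big(\lambda C_1\int_s^T\D\Big).
\]
Take $\delta_*=\min\{1,(2\lambda C_1)^{-1}\}$. The Markov property gives $\E^{s,x}(\int_s^T\D)^j\le j!\,[\D]_t^j$ for all $j$, which is Khasminskii's lemma. Hence the last expectation is at most $2$, and $|u^i|\le C$. Lemma \ref{lem:energy} then bounds $[|Du^i|^2]_t$.

\emph{Step 2: comparison with the outsiders.} Let $\eps=N^{-1/(d+3)}$, so that $\eps^{1/2}=\delta_N$. Let $\eta_\eps$ be a standard mollifier in $y$, and set
\[
v^i_\eps=\eta_\eps*v_{l(i)},\qquad q^i(s,x)=D_yv^i_\eps(s,x^i,x),\qquad w^i(s,x)=u^i(s,x)-v^i_\eps(s,x^i,x).
\]
Then $|w^i|\le C$ and $|w^i(T)|\le C\delta_N$. By the Cauchy--Schwarz inequality, uniformly in $y$,
\begin{equation}\label{moll}
|D_iv^i_\eps|+\eps|D_yD_iv^i_\eps|\le C\eps^{-d/2}\Gamma_i^{1/2}.
\end{equation}
The chain rule and \eqref{outsider} give, with all terms evaluated at $y=x^i$,
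\begin{gather*}
p^i-q^i=D_iw^i+D_iv^i_\eps,\\
-\A w^i=L^i(x,\alpha)+\alpha^i\cdot q^i+\eta_\eps*H(\cdot,D_yv_{l(i)},\mu)+2\beta\,\nabla_y\cdot D_iv^i_\eps .
\end{gather*}
By Lemma \ref{lem:out}, $|D_yv_{l(i)}(s,y,x)-q^i|\le C\eps^{1/2}$ whenever $|y-x^i|\le\eps$. Together with Lemma \ref{lem:H} and \eqref{W2}, this shows that the mollified Hamiltonian differs from $H(x^i,q^i,\mu^{-i})$ by at most $C\delta_N(1+|\alpha^i|^2+\en)$. Using \eqref{breg} and \eqref{moll}, we arrive at
\[
|\A w^i|\le K|Dw^i|^2+F^i,\qquad F^i=C\Big(\eps^{-d}\Gamma_i+\eps^{-1-d/2}\Gamma_i^{1/2}+\delta_N(1+|\alpha^i|^2+\en)\Big).
\]
An individual $F^i$ need not be small. However, $\eps^{-d}N^{-1}=\eps^3$ and $\eps^{-1-d/2}N^{-1/2}=\delta_N$, so
\[
\frac1N\sum_iF^i\le C\delta_N(1+\en+\Gamma).
\]
Apply Lemma \ref{lem:energy} to each $w^i$ from the same point $(s,x)$, and average over $i$. By Lemma \ref{lem:out},
\[
\frac1N\sum_i\G\big(|Dw^i|^2+F^i\big)(s,x)\le C\delta_N .
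\]
Both remaining estimates follow, since
\[
\D\le\frac CN\sum_i\big(|Dw^i|^2+\eps^{-d}\Gamma_i+\eps\big),\qquad
|u^i-v_{l(i)}(s,x^i,x)|\le C\delta_N+\G|\A w^i| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
\emph{Step 1: a priori bounds.} The function $t\mapsto[\D]_t$ is continuous on $I$ and vanishes at $T$. If $N$ is so large that $C\delta_N<\delta_*$, Lemma \ref{lem:boot} shows that it never reaches $\delta_*$. The estimates of Lemmas \ref{lem:out} and \ref{lem:boot} thus hold on all of $I$. By Theorem \ref{thm:ver}, it remains to prove that $t_*<0$.

\emph{Step 2: the common part of the costs.} Let $h=-H(0,0,\mu)$ and $S=\G h$. Then $|h|\le C(1+\en)\le C(1+P)$ and $|S|\le C$. By \eqref{breg} with $q=0$, Lemma \ref{lem:H}, \eqref{growth} and \eqref{W2},
\begin{align}
|\A(u^i-S)|=|L^i(x,\alpha)-h|&\le\tfrac K2|p^i|^2+|H(x^i,0,\mu^{-i})-H(0,0,\mu)|\notag\\
&\le C\big(|p^i|^2+N^{-1/2}P+1+\sqrt P\big).\label{common}
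\end{align}

\emph{Step 3: exclusion of a singularity.} Suppose that $t_*\ge0$. Then \eqref{sing} holds, and we apply Proposition \ref{prop:limit} to $u^1,\dots,u^N$ and $S$. Put
\[
W^i=\bar u^i-\bar S,\qquad\bar P=\frac1N\sum_i|D_i\bar u^i|^2,\qquad\mathcal E=\sup_{s,z}\bar\E^{s,z}\int_s^\infty\bar P<\infty .
\]
The terms $1+\sqrt P$ in \eqref{common} disappear under rescaling. With $C$ still independent of $N$, we have $|\bar S|+|W^i|\le C$ and
\[
|\bar\A\bar S|\le C\bar P,\qquad|\bar\A W^i|\le C\big(|DW^i|^2+|D_i\bar S|^2+N^{-1/2}\bar P\big).
\]
Both $\bar S$ and $W^i$ tend to zero along $Z$. Letting $r\to\infty$ in Lemma \ref{lem:energy} gives
\[
\bar\E^{s,z}\int_s^\infty\sum_i|D_i\bar S|^2\le C\mathcal E,\qquad
\bar\E^{s,z}\int_s^\infty|DW^i|^2\le C\,\bar\E^{s,z}\int_s^\infty|D_i\bar S|^2+CN^{-1/2}\mathcal E .
\]
Since $\bar P\le\frac2N\sum_i(|DW^i|^2+|D_i\bar S|^2)$, we conclude that $\mathcal E\le CN^{-1/2}\mathcal E$. After increasing $N_0$, this forces $\mathcal E=0$. By \eqref{growth}, $|\bar\A\bar u^i|\le CN\bar P$, so
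\[
\bar u^i(s,z)=-\bar\E^{s,z}\int_s^\infty\bar\A\bar u^i=0 .
\]
This contradicts $|D\bar u(0,0)|=1$.
\end{proof}

\section{Convergence to the Mean Field Game}\label{sec:conv}

Estimate \eqref{main} says that, on average, the players act as if they had no influence on the population. It holds even if \eqref{MFG} has several solutions. Monotonicity is needed only to identify the limit.

\begin{assumption}\label{A4}
We have $g^i(x)=g(x^i,m_x^{N,-i})$, and condition 3 of Assumption \ref{A3} holds with the single function $G(y,x)=g(y,m^N_x)$. Moreover, for all $\mu,\mu',m,m'$,
\[
\int\big(L(\cdot,\cdot,\mu)-L(\cdot,\cdot,\mu')\big)\,d(\mu-\mu')\ge0,\qquad\int\big(g(\cdot,m)-g(\cdot,m')\big)\,d(m-m')\ge0 .
\]
\end{assumption}

\begin{theorem}\label{thm:conv}
Suppose that
\begin{itemize}
\item Assumptions \ref{A1}, \ref{A3} and \ref{A4} hold, and $N\ge N_0$;
\item $(\hat v,\hat\mu)$ solves \eqref{MFG}, with $\hat v\in C^{1,2}([0,T]\times\Td)$ and $\hat\mu\in C([0,T];\mathscr P_2)$;
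\item $X$ is the closed-loop equilibrium trajectory, and the $X^i_0$ are independent with law $m_0$;
\item $\hat X^i$ has drift $\hat\alpha_t(\hat X^i_t)$, and the same noise and initial condition as $X^i$.
\end{itemize}
Then, with $C$ depending also on $\norm{D^2\hat v}_\infty$,
\[
\frac1N\sum_i\E\Big[\sup_{t\le T}|X^i_t-\hat X^i_t|^2+\int_0^T|\alpha^i(t,X_t)-\hat\alpha_t(\hat X^i_t)|^2dt\Big]\le C\delta_N .
\]
\end{theorem}

\begin{proof}
Write $\mu^N_t=\mu(t,X_t)$, and let $v$ be the value of the outsider. For flows $\mu,\mu'$ with state marginals $m,m'$, put
\[\mathcal J(\mu;\mu')=\int_0^T\!\!\int L(\cdot,\cdot,\mu'_t)\,d\mu_t\,dt+\int g(\cdot,m'_T)\,dm_T .\]
By \cite[Theorem 1]{FG}, $\E W_1(m^N_{X_0},m_0)\le CN^{-1/(d+2)}\le C\delta_N$. Using \eqref{W2}, \eqref{main} and the Lipschitz bound on $v$, we get
\[
\E\mathcal J(\mu^N;\mu^N)\le\frac1N\sum_i\E u^i(0,X_0)+C\delta_N\le\E\int v(0,y,X_0)\,dm_0(y)+C\delta_N .
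\]
Let $Y$ be a copy of $\hat X^1$ independent of $X$. It\^o's formula for $v(t,Y_t,X_t)$ and \eqref{outsider} show that the last expectation is at most $\E\mathcal J(\hat\mu;\mu^N)$. On the other hand, It\^o's formula for $\hat v(t,X^i_t)$ and the uniform convexity of $L$ give the first inequality in
\begin{align*}
\frac1{2KN}\sum_i\E\int_0^T|\alpha^i(t,X_t)-\hat\alpha_t(X^i_t)|^2dt&\le\E\mathcal J(\mu^N;\hat\mu)-\mathcal J(\hat\mu;\hat\mu)\\
&\le\E\mathcal J(\mu^N;\mu^N)-\E\mathcal J(\hat\mu;\mu^N)\le C\delta_N .
\end{align*}
The second one is Assumption \ref{A4}. As $\hat\alpha_t$ is Lipschitz, Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Blow-up and Nonexistence}\label{sec:blow}

Some letters from the previous sections take a new meaning here.

\subsection{The Alignment Cost}

\begin{theorem}\label{thm:align}
Let $N$ be even, $\nu\ge1$ and $T,\beta>0$, and let
\[L^i(a)=\frac12|a^i|^2+\frac{\nu}{2(N-1)}\sum_{j\ne i}|a^i-a^j|^2 .\]
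There are $g^i\in C^\infty((\Td)^N)$ for which $t_*\ge0$. In particular, the game has no closed-loop equilibrium for any initial condition.
\end{theorem}

The proof reduces \eqref{Nash} to the following system.

\begin{lemma}\label{lem:blow}
For every $\chi\ge0$ there are smooth $2\pi$-periodic initial data for which
\begin{equation}\label{model}
\ell_\sigma=\ell_{yy}+(1+\chi)\ell_y^2-\theta_y^2,\qquad\theta_\sigma=\theta_{yy}+(2+\chi)\ell_y\theta_y
\end{equation}
has no periodic classical solution on $0\le\sigma\le1$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\chi\eta\le\frac12$. Next choose $R>0$ such that
\begin{equation}\label{R}
z^2+z^{3/2}\le\tfrac18+\tfrac{R\eta}2z^2\qquad\text{for }z\in[0,1],
\end{equation}
and put $\eps=1/(16R)$. The function $\psi_0=\eps-\frac\eta2\sin^2y+\ii\sin y$ avoids $(-\infty,0]$. We take its principal logarithm as the initial value of $\ell+\ii\theta$.

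Suppose that a classical solution exists on $[0,1]$. It is smooth. The function $\psi=U+\ii V=e^{\ell+\ii\theta}$ solves
\[
\mathcal L\psi=0,\qquad\mathcal L=-\p_\sigma+\p_{yy}+b\,\p_y,\qquad b=\chi\ell_y=\chi\frac{UU_y+VV_y}{U^2+V^2}.
\]
By uniqueness, $\ell$ is even, $\theta$ is odd, and both are invariant under $y\mapsto\pi-y$. In particular
\[
U(\sigma,0)>0,\qquad U_y(\sigma,0)=0,\qquad V(\sigma,0)=V(\sigma,\pi)=0,\qquad\psi_y(\sigma,\pm\pi/2)=0 .
\]
The strong maximum principle gives $V>0$ on $(0,\pi)$.

\emph{Step 1: a lower bound on the drift.} The functions $(\eta V\pm U)_y$ solve a linear parabolic equation with bounded coefficients on $[-\pi/2,\pi/2]$. They vanish at the endpoints, and their initial values $\eta\cos y\,(1\mp\sin y)$ are nonnegative. Hence $|U_y|\le\eta V_y$ on this interval, and
\begin{equation}\label{b}
b\ge-\chi\eta\frac{|U|V_y}{U^2+V^2}\ge-\frac{V_y}{4V}\qquad\text{on }(0,\pi/2].
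\end{equation}
By symmetry, $V_\sigma\ge V_{yy}-V_y^2/(4V)$ on all of $(0,\pi)$. This says that $V^{3/4}$ is a supersolution of the heat equation, so
\begin{equation}\label{V}
V^{3/4}\ge e^{-\sigma}\sin y\ge\tfrac13\sin y\qquad\text{on }[0,\pi].
\end{equation}

\emph{Step 2: comparison.} Let $\Phi=\sin^2y+V^{3/2}$ and $\xi=V^{-1/4}V_y$. By \eqref{b} and \eqref{V}, on $(0,\pi/2)$,
\[
\mathcal L\Phi=2\cos2y+b\sin2y+\tfrac34\xi^2\ge2-4\sin^2y-\tfrac32\xi+\tfrac34\xi^2\ge1-4\Phi .
\]
The function $\Psi=\frac14+e^{4\sigma}\big(R(\eps-U)-\frac18\big)$ satisfies $\mathcal L\Psi=1-4\Psi$. Both $\Phi$ and $\Psi$ are $C^1$ on $[0,\pi/2]$ with zero derivative at the endpoints, and $\Phi\le\Psi$ at $\sigma=0$ by \eqref{R}. The comparison principle for the Neumann problem gives
\[
0=\Phi(1,0)\le\Psi(1,0)\le\tfrac14-\tfrac1{16}e^4<0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:align}]
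Split the players into two teams of size $n=N/2$, and let $y=\sum_jx^j_1$ be the sum of the first coordinates. We look for a solution in which every member of team $k\in\{1,2\}$ has value $U_k(T-t,y)$ and control $(a_k,0,\dots,0)$. Put
\[S=U_1+U_2,\qquad Q=U_1-U_2,\qquad\vartheta=\frac{\nu n}{N-1}>\frac12 .\]
The running cost in team $k$ is $\frac12a_k^2+\frac\vartheta2(a_1-a_2)^2$, and the consistency relation becomes
\[a_1+a_2=-S_y,\qquad(1+2\vartheta)(a_1-a_2)=-Q_y .\]
The drift of $y$ is $-nS_y$. With $\tau=T-t$, the system \eqref{Nash} thus reduces to
\begin{equation}\label{teams}
S_\tau=\beta NS_{yy}-c_1S_y^2+c_3Q_y^2,\qquad Q_\tau=\beta NQ_{yy}-c_2S_yQ_y,
\end{equation}
where
\[
c_1=n-\frac14,\qquad c_2=n-\frac1{2(1+2\vartheta)},\qquad c_3=\frac{1+4\vartheta}{4(1+2\vartheta)^2}.
\]
We have $c_1<c_2<2c_1$ and $c_3>0$. The substitution
\[
\sigma=\beta N\tau,\qquad\ell=-\frac{c_2-c_1}{\beta N}S,\qquad\theta=\frac{\sqrt{c_3(c_2-c_1)}}{\beta N}Q
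\]
turns \eqref{teams} into \eqref{model}, with $1+\chi=c_1/(c_2-c_1)>1$.

For the data of Lemma \ref{lem:blow}, the gradient of the maximal solution blows up at some $\sigma\le1$. The system is invariant under $(\sigma,y)\mapsto(j^2\sigma,jy)$ for $j\in\mathbb N$, so we can make the blow-up occur at some $\tau<T$. By uniqueness, the resulting functions form the maximal solution of \eqref{Nash}. Theorem \ref{thm:ver} gives the last assertion.
\end{proof}

\begin{remark}
These terminal costs satisfy condition 3 of Assumption \ref{A3} with two labels, but with a bound that depends on $N$. So the threshold $N_0$ in Theorem \ref{thm:large} must depend on the size of the terminal costs. Since $L^i\ge0$, the example also shows that the first bound in Assumption \ref{A2} cannot be dropped. For $N=2$ the running cost is a multiple of the one in \cite[Section 8]{LM}, with $\kappa=-1$ and $\gamma=1/\nu$.
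\end{remark}

\subsection{A Convex Displacement Monotone Game}\label{sub:convex}

Let two players move on $\R$, with
\begin{equation}\label{convexgame}
L^1=L^2=\tfrac12\big(|a^1|^2+|a^2|^2\big),\qquad g^i(x)=G(x^i-x^j)+\omega(x^i-x^j),\quad j\ne i .
\end{equation}
Here $\omega\in\R$, and $G\ge0$ is smooth, even, convex, and affine near $\pm\infty$. With $y=x^1-x^2$ and $\bar y=\bar x^1-\bar x^2$,
\[
\sum_i\big(D_ig^i(x)-D_ig^i(\bar x)\big)(x^i-\bar x^i)=\big(G'(y)-G'(\bar y)\big)(y-\bar y)\ge0 .
\]
The game is therefore displacement monotone. It satisfies Assumptions 3.1, 5.1 and 5.2 of \cite{LM}, with contractivity constant zero. The term $\frac12|a^j|^2$ in $L^i$ has no effect on distributed or open-loop equilibria, since there player $i$ cannot influence $a^j$.

\begin{theorem}\label{thm:convex}
For all $T,\beta>0$ there are $G$ and $\omega$ as above such that the game \eqref{convexgame} has no closed-loop equilibrium for any initial condition.
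\end{theorem}

\begin{proof}
\emph{Step 1: linearisation.} For $u^i=U_i(T-t,y)$, $S=U_1+U_2$ and $Q=U_1-U_2$, the Nash system reads
\[
S_\tau=2\beta S_{yy}-\tfrac12S_y^2+\tfrac12Q_y^2,\qquad Q_\tau=2\beta Q_{yy}-S_yQ_y .
\]
Equivalently, $\psi=\exp(-(S+\ii Q)/4\beta)$ solves
\begin{equation}\label{heat}
\psi_\tau=2\beta\psi_{yy},\qquad\psi(0,y)=\psi_0(y)=\exp\Big(-\frac{G(y)+\ii\omega y}{2\beta}\Big).
\end{equation}
Let $\psi$ be the bounded solution of \eqref{heat}. It satisfies $\psi(\tau,-y)=\overline{\psi(\tau,y)}$, and $\psi(T,0)$ is a positive multiple of
\[
\int_\R e^{-y^2/8\beta T}\,e^{-G(y)/2\beta}\cos\frac{\omega y}{2\beta}\,dy .
\]
Take $\omega=3\pi\beta/r$ and $G=MG_0(\cdot/r)$, where $G_0$ has the required properties and vanishes exactly on $[-1,1]$. As $M\to\infty$, the integral tends to
\[r\int_{-1}^1e^{-r^2z^2/8\beta T}\cos\frac{3\pi z}2\,dz,\]
which is negative for small $r$. Fix $r$ and $M$ with $\psi(T,0)<0$. As $\psi(0,0)=1$, the function $\psi(\cdot,0)$ has a zero in $(0,T)$.

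Since $G$ is affine near $\pm\infty$, dominated convergence gives constants $c_\pm\in\mathbb C$ such that $\psi(\tau,y)/\psi_0(y)\to e^{c_\pm\tau}$ as $y\to\pm\infty$, uniformly for $\tau\le T$. Also $|\psi_y|\le C|\psi_0|$. Hence there is a first time $\tau_*\in(0,T)$ at which $\psi$ has a zero. Taking logarithms, we obtain a smooth solution $(\tilde u,\tilde\alpha)$ of \eqref{Nash} on $(T-\tau_*,T]$. Its gradient is bounded on compact time intervals, and $\tilde u^1+\tilde u^2=-4\beta\log|\psi|$ tends to $+\infty$ at some point as $t\downarrow T-\tau_*$.

\emph{Step 2: nonexistence.} Let $\alpha$ be a closed-loop equilibrium. By moment estimates its cost functions satisfy $|u^i|\le C(1+|x|^2)$. The proof of Theorem \ref{thm:ver} shows that they solve \eqref{Nash} almost everywhere, so $\alpha^i=-D_iu^i$. For $t>T-\tau_*$, the difference $w=u-\tilde u$ satisfies
\[
-\p_tw^i-\beta\Delta w^i=\alpha\cdot Dw^i+(\alpha-\tilde\alpha)\cdot\big(D\tilde u^i+\tfrac12(\alpha+\tilde\alpha)\big).
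\]
On compact subintervals of $(T-\tau_*,T]$, the right-hand side is bounded by $C(1+|x|)|Dw|$. Lemma \ref{lem:uniq} gives $u=\tilde u$ on $(T-\tau_*,T]$. This is impossible, as $u$ is locally bounded on $[0,T]\times\R^2$.
\end{proof}

One might try to continue past the singularity with unbounded or history-dependent strategies. For strategies based on the lead $Y=X^1-X^2$ there is a topological obstruction.

Let $\mathbb W$ be the law of $y_0+2\sqrt\beta B$ on path space, with canonical process $Y$. Consider pairs $\alpha=(\alpha^1,\alpha^2)$ of progressively measurable processes with $\int_0^T|\alpha|^2dt<\infty$ almost surely. We say that $\alpha$ has \emph{finite energy} if the Girsanov exponential which gives $Y$ the drift $\alpha^1-\alpha^2$ defines a probability $\mathbb P^\alpha$, and $\E^\alpha\int_0^T|\alpha|^2dt<\infty$. Costs are computed under $\mathbb P^\alpha$.

\begin{proposition}
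For $G$ and $\omega$ as chosen above, and for any $y_0$, there is no Nash equilibrium among pairs of finite energy.
\end{proposition}

\begin{proof}
Suppose that $\alpha$ is one, and let $\mathcal U^i_t$ be the conditional remaining cost of player $i$. By martingale representation,
\[
d\mathcal U^i=-\tfrac12|\alpha|^2dt+Z^i\big(dY-(\alpha^1-\alpha^2)dt\big).
\]
Let player 1 use $-Z^1$ up to a stopping time and $\alpha^1$ afterwards. Choose the stopping time so that $\mathcal U^1$, $\int(|\alpha|^2+|Z^1|^2)$ and the density with respect to $\mathbb P^\alpha$ remain bounded until then. The new pair has finite energy. The cost of player 1 decreases by the new expectation of $\frac12\int|\alpha^1+Z^1|^2$, taken up to the stopping time. Hence $\alpha^1=-Z^1$, and likewise $\alpha^2=Z^2$.

By It\^o's formula,
\[\exp\Big(-\frac{\mathcal U^1+\mathcal U^2+\ii(\mathcal U^1-\mathcal U^2)}{4\beta}\Big)\]
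is now a local martingale under $\mathbb W$. It is bounded, because $\mathcal U^1+\mathcal U^2\ge0$, and so it equals $\psi(T-t,Y_t)$. Thus almost every path avoids the zeros of $\psi$.

Along any path from $y_0$ that avoids the zeros, let $\theta_t$ be the continuous argument of $\psi(T-t,Y_t)$ which starts at the deterministic value $(\mathcal U^2_0-\mathcal U^1_0)/4\beta$. We have shown that
\begin{equation}\label{wind}
\theta_T=-\omega Y_T/2\beta
\end{equation}
almost surely. The paths avoiding the zeros form an open set, both sides are continuous on it, and $\mathbb W$ has full support. So \eqref{wind} holds for all such paths.

Pick $t_1\in(0,T)$ with $\psi(T-t_1,0)<0$. Modifying a typical path that passes near $(t_1,0)$, we find a path which avoids the zeros and has $Y_{t_1}=0$. Its reflection after time $t_1$ also avoids them. The reflection changes the signs of $Y_T$ and of $\theta_T-\theta_{t_1}$. Adding \eqref{wind} for the two paths gives $\theta_{t_1}=0$, whereas $\theta_{t_1}$ is an odd multiple of $\pi$.
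\end{proof}

\appendix

\section{Estimates on the Hamiltonian}

\begin{lemma}\label{lem:H}
Assume conditions 1 and 2 of Assumption \ref{A3}. Then there is $C=C(K,d)$ such that
\begin{gather*}
|H|+|D_pH|^2\le C(1+|p|^2+|\mu|^2),\qquad0\le D^2_{pp}H\le K\,\mathrm{Id},\qquad|D^2_{yp}H|\le C,\\
|H(y,p,\mu)-H(y',p',\mu')|\le C(1+|p|+|p'|+|\mu|+|\mu'|)\big(|y-y'|+|p-p'|+W_2(\mu,\mu')\big).
\end{gather*}
If $a=-D_pH(y,p,\mu)$, then $0\le L(y,a,\mu)+a\cdot q+H(y,q,\mu)\le\frac K2|p-q|^2$ for all $q$.
\end{lemma}

\begin{proof}
The maximiser $a=-D_pH$ solves $D_aL(y,a,\mu)=-p$. Condition 2 gives $|D_aL(y,0,\mu)|\le C(1+|\mu|)$, so $|a|\le C(1+|p|+|\mu|)$ by uniform convexity. This proves the growth bounds. The bounds on the second derivatives follow by implicit differentiation. For the Lipschitz estimate, use the maximiser at each of the two points as a competitor at the other. Finally, the expression in the last assertion equals $H(y,q,\mu)-H(y,p,\mu)-D_pH(y,p,\mu)\cdot(q-p)$.
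\end{proof}

\section{Uniqueness in the Whole Space}

\begin{lemma}\label{lem:uniq}
Let $w\in W^{1,2}_{2,\rm loc}([t_0,T]\times\R^n;\R^k)$ have polynomial growth, with $w(T)=0$ and
\[|\p_tw+\beta\Delta w|\le C(1+|x|)|Dw|\qquad\text{almost everywhere}.\]
Then $w=0$.
\end{lemma}

\begin{proof}
Let $\phi=\exp(-\zeta(t)(1+|x|^2))$ with $1\le\zeta\le2$. Let $\chi_R$ be a cutoff function which equals $1$ on $B_R$ and has $|D\chi_R|\le1$. Integration by parts and Young's inequality give
\[
-\frac d{dt}\int|w|^2\chi_R^2\phi\le(C'+\zeta')\int(1+|x|^2)|w|^2\chi_R^2\phi+C'\int_{|x|\ge R}|w|^2\phi ,
\]
where $C'$ depends only on $C$ and $\beta$. Take $\zeta(t)=1+C'(T-t)$, integrate in time and let $R\to\infty$. We obtain $w=0$ for $T-t\le1/C'$, and the argument can be repeated.
\end{proof}

\end{document}
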